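\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cc}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\rr}{{\bf R}}
\newcommand{\ov}{\overline}
\newcommand{\cL}{\mathcal}
\newcommand{\var}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Normal forms at a CR singular point]{Convergence and divergence of normal forms at a CR singular point of maximum complex tangent space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-resonant real analytic $2p$-submanifolds of $\cc^{2p}$, $p\geq2$, with a CR singularity of maximum complex tangent space and the maximum number of deck transformations. We determine the finite jets that force the associated reversible map to have a convergent Poincar\'e-Dulac normal form: this happens exactly when $p=2$, there is no hyperbolic component, and the twist matrix is invertible. For every other jet, all normal forms diverge for typical submanifolds and for some real algebraic ones, whatever the arithmetic of the eigenvalues. This answers a question of Gong and Stolovitch in $\cc^4$. Under a non-degeneracy condition we also find the optimal Gevrey exponent of the normal forms.
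\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A real submanifold of $\cc^n$ is CR singular at the points where the dimension of its complex tangent space jumps. The subject goes back to Bishop~\cite{Bi65}. Moser and Webster~\cite{MW83} encoded a real analytic surface in $\cc^2$ with non-zero Bishop invariant by two holomorphic involutions. In the non-resonant case their composition $\sigma$ always has a convergent normal form, even when no convergent transformation leads to it.

Gong and Stolovitch~\cite{GS16,GS19} extended this theory to $2p$-dimensional submanifolds of $\cc^{2p}$ whose complex tangent space at the singular point has dimension $p$. The Poincar\'e-Dulac normal form of $\sigma$ is far from unique, and the real question is whether \emph{at least one} normal form converges. In \cite[Theorem 1.4]{GS19} they constructed a submanifold of pure elliptic type in $\cc^6$ for which none does. Its eigenvalues are specially chosen to produce extremely small divisors. They left open whether a pure elliptic example exists in $\cc^4$. The example in $\cc^6$ is also the result recorded in their recent survey \cite[Theorem 10.12]{GS26}, and we know of no stronger one.

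In this paper we settle the problem for all $p$, all non-resonant eigenvalues and all finite jets.

\subsection{Basic invariants}
Let $B(z,w)$ be a convergent power series map from $\cc^p\times\cc^p$ to $\cc^p$, with $B(0)=0$ and $\pd_wB(0)$ invertible. Put
$$
M_B\colon\ z_{p+j}=B_j(z,\ov z)^2,\quad 1\leq j\leq p,\qquad z=(z_1,\dots,z_p).
$$
Up to biholomorphism, these are the submanifolds with the maximum number of deck transformations, that is, those satisfying condition D; see \cite[Proposition 2.1]{GS19}. The involutions of $M_B$ and its reversible map are defined by
\begin{gather*}
z\circ\tau_1=z,\quad B\circ\tau_1=-B,\quad \rho(z,w)=(\ov w,\ov z),\\
\tau_2=\rho\tau_1\rho,\quad\sigma=\tau_1\tau_2 .
\end{gather*}
The eigenvalues of $\sigma$ are $\mu_j^{\pm1}=e^{\pm\om_j}$, $1\leq j\leq p$. We always assume that $M_B$ is \emph{non-resonant}:
$$
d(Q):=\operatorname{dist}(Q\cdot\om,2\pi i\zz)>0,\qquad Q=(q_1,\dots,q_p)\in\zz^p\setminus\{0\}.
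$$
A component of the complex tangent is \emph{elliptic} if $\mu_j$ is real and \emph{hyperbolic} if $|\mu_j|=1$. The other eigenvalues belong to \emph{complex} components.

Choose linear coordinates $(\xi,\eta)$ in which the linear part of $\sigma$ is $\hat S(\xi,\eta)=(\mu\xi,\mu^{-1}\eta)$. A \emph{normal form} of $\sigma$ is a formal map with linear part $\hat S$ that commutes with $\hat S$ and is formally conjugate to $\sigma$. Every normal form is of the type
$$
\sigma_F\colon\ \xi_j'=\mu_je^{F_j(\zeta)}\xi_j,\quad \eta_j'=\mu_j^{-1}e^{-F_j(\zeta)}\eta_j,\qquad \zeta_j=\xi_j\eta_j,
$$
with $F(0)=0$. We call $F$ a \emph{frequency map} of $\sigma$, and $\mathbf A=F'(0)$ the \emph{twist matrix}. The matrix $\mathbf A$ is determined by the $3$-jet of $B$, up to multiplication on the right by an invertible diagonal matrix.

\subsection{Convergence and divergence}
For $k\geq3$ and $r>0$, let $\cL X_{k,r}$ be the Banach space of $\cc^p$-valued series $b=\sum_{|\alpha|>k}b_\alpha(z,w)^\alpha$ with $\sum|b_\alpha|r^{|\alpha|}<\infty$. We give it the probability measure under which the components of the $b_\alpha$ are independent and uniformly distributed in discs of radius $(2r)^{-|\alpha|}$ about $0$. A property holds for \emph{typical} $b$ if the set where it fails is both meagre and of measure zero.

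\begin{thm}\label{main}
Let $M_B$ be non-resonant, with $p\geq2$.
\begin{enumerate}
\item[(i)] If $p=2$, there is no hyperbolic component, and $\det\mathbf A\neq0$, then $\sigma$ has a convergent normal form.
\item[(ii)] In every other case, let $k\geq3$ and $r>0$. For typical $b\in\cL X_{k,r}$, all normal forms of the reversible map of $M_{B+b}$ diverge. The same is true of $M_{\tilde B}$ for some algebraic power series $\tilde B$ with the same $k$-jet as $B$.
\end{enumerate}
\end{thm}

No small divisor condition appears in either part. Since a quadric has $\mathbf A=0$, we obtain the following answer to the question in \cite{GS19}.

\begin{cor}
Every non-resonant quadric $M_B$ of pure elliptic type in $\cc^4$ has real algebraic perturbations, of arbitrarily high order, all of whose normal forms diverge. Every non-resonant pure elliptic example in $\cc^4$ has a singular twist matrix.
\end{cor}

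\subsection{The rate of divergence}
A power series $f=\sum f_P\zeta^P$ is \emph{$s$-Gevrey}, $s\geq0$, if $|f_P|\leq C^{|P|}|P|^{s|P|}$ for $P\neq0$. Thus $0$-Gevrey means convergent. It turns out that the growth of the best normal form is governed only by the divisors indexed by
$$
\cL Q=\{Q\in\zz^p\setminus\{0\}\colon \min_j|q_j|\leq2\}.
$$
Let $\varrho_n$ be the least of the numbers $1$ and $d(Q)/|Q|$, where $Q\in\cL Q$ and $|Q|\leq2n+2$. Put
$$
\beta=\limsup_{Q\in\cL Q,\ |Q|\to\infty}\frac{\log(|Q|/d(Q))}{\log|Q|}\in[0,\infty].
$$

\begin{thm}\label{gevrey}
Let $M_B$ be non-resonant, with $p\geq2$.
\begin{enumerate}
\item[(i)] If $\det\mathbf A\neq0$, then $\sigma$ has a frequency map with
$$|F_P|\leq(C/\varrho_n)^n,\qquad |P|=n\geq1.$$
This map is $s$-Gevrey for every $s>\beta$.
\item[(ii)] Suppose that the principal minors of order $p-1$ of $\mathbf A$ are non-zero. Let $k\geq3$ and $r>0$. For typical $b\in\cL X_{k,r}$, no frequency map of $M_{B+b}$ is $s$-Gevrey with $s<\beta$. The same is true of $M_{\tilde B}$ for some algebraic $\tilde B$ with the same $k$-jet as $B$.
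\end{enumerate}
\end{thm}

Both hypotheses follow from the non-degeneracy condition of \cite[Theorem 1.2]{GS19}, and together they make $\beta$ the exact exponent. By Dirichlet's principle and the Borel-Cantelli lemma, almost every $\om$ has $\beta=p-1$ in the pure elliptic case with $p\geq3$, and $\beta=p$ in the pure hyperbolic case.

We do not treat resonant eigenvalues. We also do not know whether $\tilde B$ can be taken to be a polynomial.

\subsection{Related work and plan of the proof}
For Hamiltonian systems, P\'erez-Marco~\cite{PM03} proved that, for a given non-resonant quadratic part, the Birkhoff normal form either always converges or generically diverges. We use his method, which combines polynomial dependence on parameters with Bernstein's inequality; see \cite{CSSW} for a non-conservative adaptation. Divergent Birkhoff normal forms were found by Gong~\cite{Go12} for Liouville frequencies, and by Krikorian~\cite{Kr22} and Fayad~\cite{Fa23} for all non-resonant frequencies. The idea that divergence comes from poles at nearby resonances goes back to Poincar\'e. It underlies Fayad's examples and is discussed in \cite{GvS}. Gevrey upper bounds are known in the Hamiltonian setting; see \cite{MP09} and its references.

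These results concern a unique normal form. Ours is defined only up to an infinite-dimensional group, which can absorb the divergence. Section~\ref{secup} shows that, when $\det\mathbf A\neq0$, it absorbs everything except the restriction of $F$ to the coordinate hyperplanes. In section~\ref{seccurve} we construct a formal curve that survives the group action. It lies in the image under $F$ of a coordinate hyperplane or of the critical set. In section~\ref{secalg} we compute the second variation of this curve in an algebraic family and exhibit poles accumulating at the origin. Section~\ref{sectyp} passes to typical submanifolds.

\subsection{Notation}
We write $O(m)$ for a series with no terms of degree less than $m$, and $f^{[m]}$ for the Taylor polynomial of $f$ of degree $m$. We set $|Q|=\sum|q_i|$, and $e_1,\dots,e_p$ is the standard basis. The constant $C$ may change from line to line. Statements of \cite{GS19} are numbered as in its arXiv version.

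\section{Moser-Webster involutions and formal normal forms}

In this section we collect the formal facts that will be used throughout.

\subsection{Realization}
We need the following version, with control of jets, of the realization in \cite{MW83,GS16}.

\begin{lemma}\label{real}
Let $\tau_1$ be the first involution of $M_B$. Let $\tau_1'=\tau_1+O(K+1)$ be a holomorphic involution, $K\geq1$. There are $B'=B+O(K+1)$ and a biholomorphism $\chi=I+O(K+1)$, commuting with $\rho$, such that $\chi\tau_1'\chi^{-1}$ is the first involution of $M_{B'}$. If $\tau_1'$ is algebraic, so is $B'$.
\end{lemma}
\begin{proof}
Put $\tilde z=\frac12(z+z\circ\tau_1')$, $\chi=(\tilde z,\ov{\tilde z\circ\rho})$, and
$$B'=\tfrac12\bigl(B^{[K]}-B^{[K]}\circ\tau_1'\bigr)\circ\chi^{-1}.$$
Then $\chi\tau_1'\chi^{-1}$ fixes $z$ and changes the sign of $B'$. The other assertions are immediate from the formulas.
\end{proof}

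\subsection{Frequency maps}
For a $\cc^p$-valued series $h(\xi,\eta)$, put $T_h(\xi,\eta)=(e^h\xi,e^{-h}\eta)$, with products taken componentwise. Let $\iota(\xi,\eta)=(\eta,\xi)$ and
$$
\tau_{1,F}=T_{(\om+F)/2}\,\iota,\quad \tau_{2,F}=T_{-(\om+F)/2}\,\iota,\quad\sigma_F=\tau_{1,F}\tau_{2,F}=T_{\om+F}.
$$
By \cite[Lemma 3.2]{GS19}, we may choose $(\xi,\eta)$ and the logarithms $\om_j$ so that the linear part of $\tau_i$ is $\tau_{i,0}$.

A map $U$ has \emph{harmonic} $Q$ if $U\circ T_h=e^{Q\cdot h}T_h\circ U$ for all constant $h$. The monomial $\xi^\alpha\eta^{\alpha'}$ has harmonic $\alpha-\alpha'-e_i$ when it is placed in the $\xi_i$-component, and $\alpha-\alpha'+e_i$ in the $\eta_i$-component. Let $\cL G$ be the group of formal maps $\var$ of $\cc^p$ such that each $\var_j$ is $\zeta_j$ times a unit. The following facts are contained in \cite[Proposition 5.2]{GS19} and its proof. They hold for $\sigma=\tau_1\tau_2$, where $\tau_1,\tau_2$ are any involutions with linear parts $\tau_{1,0},\tau_{2,0}$.
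\begin{enumerate}
\item[(a)] There is a unique $\Psi=I+U$, with $U=O(2)$ free of terms of harmonic $0$, such that $\Psi^{-1}\sigma\Psi$ is a normal form. This normal form is $\sigma_F$ for some $F=:F[\sigma]$. If $\sigma$ is in normal form up to degree $K$, then $U=O(K+1)$.
\item[(b)] A formal map conjugating $\sigma_F$ to a normal form has components $a_j(\zeta)\xi_j$ and $a_j'(\zeta)\eta_j$. The new normal form is $\sigma_{F\circ\var}$, where $\var_j=a_ja_j'\zeta_j$. Hence the frequency maps of $\sigma$ are exactly the $F\circ\var$ with $\var\in\cL G$.
\item[(c)] If $\tau_2=\rho\tau_1\rho$, there are $F$ and a formal $\Psi=I+O(2)$, commuting with $\rho$, such that $\Psi^{-1}\tau_i\Psi=\tau_{i,F}$ for $i=1,2$.
\end{enumerate}
We call $F$ \emph{real} if $\tau_{2,F}=\rho\tau_{1,F}\rho$. This means that
$$F_{j'}(\ov\zeta_{1'},\dots,\ov\zeta_{p'})=\pm\ov{F_j(\zeta)}.$$
Here $j\mapsto j'$ exchanges the two indices of each complex component and fixes the others, and the sign is $+$ exactly for elliptic $j$. In each degree the real maps constitute a real form of the space of all maps.

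\subsection{Weights and growth}\label{weights}
Give the weight $d-1$ to the Taylor coefficients of degree $d$ of a map, and to their conjugates. When linear parts are fixed, a coefficient of degree $d$ of a composition or of an inverse is a polynomial of weight $d-1$ in the coefficients of the data. This applies to $\sigma$ as a function of $B$. The coefficient $F[\sigma]_P$ is a polynomial of weight $2|P|$ in the coefficients of $\sigma$. Indeed, the recursion in (a) divides only by constants, and it commutes with dilations.

The $s$-Gevrey series form a ring, stable under differentiation, division by a variable (when possible) and composition. The inverse and implicit function theorems hold in it. To see the last assertions, note that a map $f$ with $f(0)=0$ is $s$-Gevrey if and only if, for some $\e>0$, the maps $r_n^{-1}f^{[n]}(r_n\zeta)$ with $r_n=\e n^{-s}$ are uniformly bounded on the unit polydisc. One then applies the analytic statements to this bounded family.

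We use Bernstein's inequality in the following form. If a polynomial of degree at most $d$ on $\rr^m$, $d\geq1$, is bounded by $1$ on a fixed cube, then its coefficients, and its value at any fixed point, are bounded by $C^d$.

\section{Upper bounds and convergence in $\cc^4$}\label{secup}

We estimate $F$ on a hyperplane $\zeta_j=0$ by working modulo the square of the ideal $J=(\xi_j,\eta_j)$. Only harmonics with $|q_j|\leq2$ survive in this quotient.

\begin{prop}\label{upper}
There is a frequency map $F$ of $\sigma$ such that $|F_P|\leq(C/\varrho_n)^n$ whenever $|P|=n\geq1$ and $P$ has a zero entry.
\end{prop}
\begin{proof}
After a polynomial change of coordinates, $\sigma=\sigma_{F^0}+f$, where $F^0$ is a polynomial and $f=O(10)$. Let $\Psi=I+U$ and $F=F[\sigma]$ be as in (a). Then $U$ and $F-F^0$ are $O(10)$ as series in $x=(\xi,\eta)$.

Let $D_F$ be the diagonal matrix with $\sigma_F(x)=D_Fx$. The differential of $\sigma_{F^0}$ is $D_{F^0}(I+\cL N)$, where
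$$
\cL NU=(h\xi,-h\eta),\qquad h=(F^0)'(\zeta)\,d\zeta(U).
$$
The matrix $\cL N$ preserves harmonics. It satisfies $\cL N^2=0$ because $d\zeta(\cL NU)=0$. Write $\sigma_{F^0}(x+U)=\sigma_{F^0}(x)+D_{F^0}(I+\cL N)U+\cL R(x,U)$, so that $\cL R$ is convergent and of order two in $U$.

The part $U_Q$ of harmonic $Q$ satisfies $U_Q\circ\sigma_F=e^{Q\cdot(\om+F)}D_FU_Q$. Put $E_Q=e^{Q\cdot(\om+F)}-1$. The equation $\Psi\sigma_F=\sigma\Psi$ becomes
\begin{gather*}
(D_F-D_{F^0})x+\sum_{Q\neq0}D_F(E_Q-\cL N)U_Q=W,\\
W:=\cL R(x,U)+f(x+U)+(D_{F^0}-D_F)(I+\cL N)U.
\end{gather*}
Separating harmonics, we get
\begin{equation}\label{fix}
(D_F-D_{F^0})x=W_0,\qquad U_Q=(E_Q^{-1}+E_Q^{-2}\cL N)D_F^{-1}W_Q\quad(Q\neq0).
\end{equation}

Fix $j$ and $n\geq5$. Put $r^2=\e\varrho_n$, where $\e$ will be chosen small and independent of $n$. For a series $u=\sum u_\alpha x^\alpha$, let $\|u\|_d$ be the sum of $|u_\alpha|r^{|\alpha|}$ over the monomials $x^\alpha\notin J^2$ of degree at most $d$. For vectors, add over the components. This seminorm is submultiplicative. We claim that
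\begin{equation}\label{ind}
\|U\|_d\leq r^5,\quad \|F-F^0\|_{d-1}\leq r^5,\qquad 9\leq d\leq2n+1 .
\end{equation}
The constants below are independent of $n$, $d$ and $\e$.

For $d=9$ both seminorms vanish. Assume \eqref{ind} for some $d\leq2n$. Modulo $J^2$ and terms of degree greater than $d+1$, the series $W$ involves only those terms of $U$ and $F$ that are counted in \eqref{ind}. Hence $\|W\|_{d+1}\leq Cr^{10}$.

If a monomial $\zeta^P$ is not in $J^2$, then neither is $\xi_i\zeta^P$. So the $\xi$-components of the first equation in \eqref{fix} give
$$\|F-F^0\|_d\leq Cr^9\leq r^5.$$
In particular $\|F\|_d\leq Cr^2$.

A harmonic $Q\neq0$ that contributes to $\|U\|_{d+1}$ has $|q_j|\leq2$ and $|Q|\leq2n+2$. For such $Q$, and $\e$ small,
$$\|Q\cdot F\|_d\leq C\e\varrho_n|Q|\leq d(Q)/4.$$
On the disc of radius $d(Q)/2$ about $Q\cdot\om$, the function $(e^z-1)^{-1}$ is bounded by $C(1+1/d(Q))$. Expanding it in its Taylor series, we obtain $\|E_Q^{-1}\|_d\leq C/\varrho_n\leq Cr^{-2}$. The second equation in \eqref{fix} now gives
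$$\|U\|_{d+1}\leq Cr^{-4}\|W\|_{d+1}\leq Cr^6\leq r^5.$$
This proves \eqref{ind}. Taking $d=2n+1$, we get $|F_P-F^0_P|\leq r^{-2n}=(\e\varrho_n)^{-n}$ for $|P|=n$ with $j$th entry zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gevrey} (i)]
Let $F$ be as in Proposition~\ref{upper}. Obtain $\tilde F$ from $F$ by deleting all terms divisible by $\zeta_1\cdots\zeta_p$. Then $\tilde F$ satisfies the required bound, and $\tilde F=F$ on each coordinate hyperplane. Since $p\geq2$ and $\det\mathbf A\neq0$, the map $\var=F^{-1}\circ\tilde F$ is tangent to the identity. It is the identity on each coordinate hyperplane, so $\var\in\cL G$. Hence $\tilde F=F\circ\var$ is a frequency map. Finally, if $s>\beta$, then $\varrho_n\geq C^{-1}n^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Here $p=2$, and $\operatorname{Re}\om_1$, $\operatorname{Re}\om_2$ are non-zero. If one entry of $Q$ is bounded by $2$ and $|Q|$ is large, then $d(Q)\geq|\operatorname{Re}(Q\cdot\om)|\geq|Q|/C$. With non-resonance, this gives $\inf_n\varrho_n>0$. Apply Theorem~\ref{gevrey} (i).
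\end{proof}

\section{A curve attached to the normal forms}\label{seccurve}

To prove that all normal forms diverge, we need an invariant of the $\cL G$-orbit of $F$ that depends polynomially on $F$. We construct it from the following variant of Tougeron's implicit function theorem~\cite{To72}. All formal maps and curves in this section send the origin to the origin.

\begin{lemma}\label{curve}
Let $G^*$ be a formal map of $\cc^p$ and $c^*(t)$ a formal curve. Suppose that $\det (G^*)'\circ c^*$ has order at most $\delta$, where $\delta\geq1$. Let $G=G^*+g$ with $g=O(4\delta)$, and let $y=G^*\circ c^*+O(2\delta+1)$.
\begin{enumerate}
\item[(i)] The equation $G\circ c=y$ has a unique solution $c=c^*+O(\delta+1)$, and $\det G'\circ c\not\equiv0$.
\item[(ii)] The coefficient of $t^n$ in $c$ is a polynomial in the coefficients of $g$. Each of its monomials $g_{i_1,P_1}\cdots g_{i_m,P_m}$ has $\sum|P_l|\leq2n$.
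\end{enumerate}
Moreover, if $G$ is any $s$-Gevrey map and $c$ is any formal curve such that $G\circ c$ is $s$-Gevrey and $\det G'\circ c\not\equiv0$, then $c$ is $s$-Gevrey.
\end{lemma}
\begin{proof}
The matrix $L(t)=t^\delta((G^*)'\circ c^*)^{-1}$ has no pole. Put $c=c^*+t^\delta v$ with $v(0)=0$, and write
$$G^*\circ c=G^*\circ c^*+t^\delta((G^*)'\circ c^*)v+t^{2\delta}\cL R(t,v),$$
where $\cL R$ has order two in $v$. The equation becomes
$$
v=-L(t)\cL R(t,v)-L(t)t^{-2\delta}\bigl(g(c^*+t^\delta v)+G^*\circ c^*-y\bigr).
$$
The right side and its $v$-derivative vanish at $(t,v)=0$, so there is a unique formal solution. Since $G'\circ c=(G^*)'\circ c^*+O(\delta+1)$, we get (i). Each $g_{i,P}$ occurs multiplied by $t^{|P|-2\delta}$, and $|P|-2\delta\geq|P|/2$. This gives (ii).

For the last assertion, let $\delta\geq1$ bound the order of $\det G'\circ c$. Take $G^*=G$ and $c^*=c^{[2\delta]}$. The displayed equation is then $s$-Gevrey, and the implicit function theorem applies.
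\end{proof}

\subsection{Regular frequency maps}
Let $\cL S\subset\zz^p\setminus\{0\}$ be an infinite set such that
\begin{equation}\label{S}
d(Q)/|Q|\to0,\qquad Q/|Q|\to\hat Q\qquad (Q\in\cL S,\ |Q|\to\infty).
\end{equation}
It will be chosen in section~\ref{sectyp}. We shall be in one of two cases. In each we define an index set $N$, a series $E_F$, and a linear surjection $\ell\colon\cc^p\to\cc^{p-1}$.

\smallskip\noindent\emph{Case A.} For some $j$, either $q_j=0$ for all $Q\in\cL S$, or $q_j=-2$ for all $Q\in\cL S$. Put $N=\{i\colon i\neq j\}$, $E_F=\zeta_j$, and $\ell(u)=(u_i)_{i\in N}$.

\smallskip\noindent\emph{Case B.} We have $p=2$ and $\det\mathbf A=0$. Put $N=\{1,2\}$, $E_F=\det F'$, and $\ell(u)=\hat Q\cdot u$.

\smallskip
In both cases put $G_F=(E_F,\ell\circ F)$. For $\var\in\cL G$, the series $E_{F\circ\var}$ is a unit times $E_F\circ\var$.

We call $F$ \emph{regular} if the following holds. In Case A, $\det G_F'$ does not vanish identically on $\zeta_j=0$. In Case B, the ideal $\cL I=(E_F,\zeta_1\zeta_2\det G_F')$ has finite codimension in $\cc[[\zeta]]$.

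Regularity is invariant under $\cL G$. It is a union of Zariski open conditions on finite jets of $F$. In Case B this follows from Nakayama's lemma: $F$ is regular if and only if $\cL I+(\zeta_1,\zeta_2)^{n+1}$ has codimension at most $n$ for some $n$.

If $F$ is regular, there is a formal curve $c$ with $E_F\circ c=0$ such that
\begin{equation}\label{nonzero}
\det G_F'\circ c\not\equiv0,\qquad c_i\not\equiv0\ \ (i\in N),\qquad \hat Q\cdot F\circ c\not\equiv0 .
\end{equation}
In Case A we have $\hat Q_j=0$, so regularity implies that $\hat Q\cdot F$ is not identically zero on $\zeta_j=0$. We take for $c$ a generic line in this hyperplane. In Case B we take a formal branch of $E_F=0$. The first two conditions then hold by regularity, and the third follows from the first because $(G_F\circ c)'\neq0$.

\begin{lemma}\label{regular}
The set of $b\in\cL X_{k,r}$ for which the frequency maps of $M_{B+b}$ are not regular lies in the zero set of a non-zero polynomial in finitely many components of the $b_\alpha$ and $\ov b_\alpha$.
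\end{lemma}
\begin{proof}
Since $F[\sigma]$ depends polynomially on $b$ and $\ov b$, it suffices to find one $b$ with regular frequency maps. Let $F$ and $\Psi$ be given by (c) for $M_B$. Let $V$ be the affine space of maps $F^{[k]}+H$, where $H$ is a polynomial map whose monomials have degree $k+1$, $k+2$ or $k+3$.

We first show that $V$ has a regular element. In Case A, take $H_i=\kappa\zeta_i^{k+1}$. On $\zeta_j=0$ the determinant is then a polynomial in $\kappa$ with non-zero leading coefficient.

In Case B, at each point $\zeta\neq0$ the elements of $V$ realize all $2$-jets. On the space of $2$-jets, $\det F'$ is an irreducible polynomial. It does not divide $\det G_F'$, as one sees from a fold with $\ell\circ F=\zeta_1$. Therefore the equations $E_F=\zeta_1\zeta_2\det G_F'=0$ define a set of codimension at least two in $(\cc^2\setminus\{0\})\times V$. For generic $F\in V$ they have finitely many solutions, and $F$ is regular.

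The real elements are Zariski dense in $V$, so there is a real regular $\tilde F\in V$. Apply Lemma~\ref{real} to $\Psi^{[k]}\tau_{1,\tilde F}(\Psi^{[k]})^{-1}$. We obtain $B'=B+O(k+1)$ having $\tilde F$ as a frequency map. A sufficiently long truncation of $B'-B$ is the required $b$.
\end{proof}

\subsection{The invariant}\label{inv}
Suppose that $M_B$ has regular frequency maps. Let $F^*$ and $\Psi$ be given by (c), and choose a curve $c^*$ in $E_{F^*}=0$ satisfying \eqref{nonzero}. Let $\delta\geq1$ bound the orders of all series in \eqref{nonzero}. Put $y=(G_{F^*}\circ c^*)^{[2\delta]}$; its first component is zero. Fix $K\geq8\delta+2$.

Consider any $\sigma=\tau_1\tau_2$, where $\tau_i=\tau_{i,F^*}+O(K+1)$ are involutions. We do not require $\tau_2=\rho\tau_1\rho$. By (a), some map $I+O(K+1)$ conjugates $\sigma$ to a normal form $\sigma_F$. Then $F=F^*+O(4\delta+1)$, so $G_F=G_{F^*}+O(4\delta)$. Let $c_F=c^*+O(\delta+1)$ be the solution of $G_F\circ c_F=y$, and define
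$$
\gamma[\sigma]=F\circ c_F=\sum\gamma_nt^n.
$$
By the choice of $\delta$, the pair $F,c_F$ still satisfies \eqref{nonzero}, with the same orders of vanishing.

\begin{lemma}\label{gamma}
\begin{enumerate}
\item[(i)] The curve $\gamma[\sigma]$ does not depend on the choice of the conjugating map $I+O(K+1)$. Hence it is unchanged when $\sigma$ is conjugated by such a map.
\item[(ii)] Each $\gamma_n$ is a polynomial of weight at most $Cn$ in the coefficients of $\sigma$.
\item[(iii)] If some frequency map of $\sigma$ is $s$-Gevrey, then so is $\gamma[\sigma]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde F=F\circ\var$ with $\var\in\cL G$, and put $\tilde c=\var^{-1}\circ c_F$. The first component of $y$ vanishes, and $E_{\tilde F}$ is a unit times $E_F\circ\var$. Therefore
$$
G_{\tilde F}\circ\tilde c=y,\qquad\det G_{\tilde F}'\circ\tilde c\not\equiv0,\qquad\tilde F\circ\tilde c=F\circ c_F.
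$$
In (i), fact (b) gives $\var=I+O(\delta+1)$, so $\tilde c=c_{\tilde F}$ by uniqueness. In (iii), $G_{\tilde F}$ is $s$-Gevrey and $y$ is a polynomial. By Lemma~\ref{curve}, $\tilde c$ is $s$-Gevrey, and then so is $\tilde F\circ\tilde c$.

For (ii), take $F=F[\sigma]$. A coefficient of degree $m$ of $G_F$ has weight at most $2m+4$. Now apply Lemma~\ref{curve} (ii).
\end{proof}

\section{Algebraic maps with divergent normal forms}\label{secalg}

We keep the data of subsection~\ref{inv}. We replace $F^*$ by a convergent map, perturb the resulting integrable involutions in a finite-dimensional algebraic family, and compute the second variation of $\gamma$.

\subsection{The family}
Define $F^0$ componentwise by
$$\tanh(F^0/4)=(\tanh(F^*/4))^{[K]}.$$
Then $F^0=F^*+O(K+1)$ is real and convergent, and $e^{F^0/2}$ is rational. Put
$$
\theta=(\om+F^0)/2,\qquad\hat\tau_i=\tau_{i,F^0},\qquad\hat\sigma=\sigma_{F^0},\qquad c^0=c_{F^0}.
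$$
The involutions $\hat\tau_i$ are rational, and $c^0$ converges by Lemma~\ref{curve}.

Fix a vector $\mathbf e$ spanning $\ker\ell$, with $\mathbf e=e_j$ in Case A. There is a unique meromorphic covector $\nu(t)$ with $\nu\cdot\mathbf e=1$ that annihilates
\begin{itemize}
\item the vectors $\pd_{\zeta_i}F^0(c^0(t))$, $i\in N$, in Case A;
\item the image of $(F^0)'(c^0(t))$ in Case B.
\end{itemize}
In Case A this follows from $\det G_{F^0}'\circ c^0\not\equiv0$. In Case B the image is the line spanned by $(F^0\circ c^0)'$, on which $\ell$ is not identically zero. Fix $a\in\zz^p$ with $\hat Q\cdot a\neq0$ and $\nu\cdot a\not\equiv0$.

Choose $l\in N$ with $\hat Q_l\neq0$. After shrinking $\cL S$, we may assume that $|q_l|>K$ and $Q\cdot a\neq0$ on $\cL S$. We may also assume that, for each $i\in N$, either $q_i\geq0$ throughout $\cL S$ or $q_i<0$ throughout $\cL S$. Put $X_i=\xi_i$ in the first situation and $X_i=\eta_i$ in the second.

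Let $\cL O\supset\cL S$ be the set of $Q\in\zz^p$ that satisfy $|q_l|>K$, have $q_i\geq0$ if $X_i=\xi_i$ and $q_i\leq0$ if $X_i=\eta_i$, and in Case A have the prescribed value of $q_j$. For $Q\in\cL O$ put
$$
m_Q=\prod_{i\in N}X_i^{|q_i|},\qquad m_Q^*=m_Q\circ\iota,\qquad\zeta_Q=m_Qm_Q^*=\prod_{i\in N}\zeta_i^{|q_i|}.
$$
For parameters $u=(u_i)_{i\in N}$ let
$$
R=X_l^{K+1}\prod_{i\in N}(1-u_iX_i)^{-1}=\sum_{Q\in\cL O}r_Qm_Q.
$$
The $r_Q$ are distinct monomials in $u$. With one more parameter $\kappa$, define a rational map $\Phi=I+O(K+1)$ and vectors $v_Q$ as follows.

\smallskip\noindent\emph{Type I} (Case B, or Case A with $q_j=0$). Put $\Phi=T_{a\log(1+\kappa R)}$ and $v_Q=-(Q\cdot a)a$.

\smallskip\noindent\emph{Type II} (Case A with $q_j=-2$). Let $\Phi$ send $\xi_j$ to $\xi_j+\kappa R\eta_j$ and fix the other coordinates. Put $v_Q=e_j/2$.

\begin{lemma}\label{second}
The map $\sigma^\kappa=\Phi\hat\tau_1\Phi^{-1}\hat\tau_2$ is conjugate, by a formal map $I+O(K+1)$, to $\sigma_F$ with
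\begin{equation}\label{var2}
F=F^0+\kappa^2\sum_{Q\in\cL O}\frac{r_Q^2\,\zeta_Q}{\sinh(Q\cdot\theta)}\,v_Q+O(\kappa^3).
\end{equation}
For type II, this identity is asserted only on $\zeta_j=0$.
\end{lemma}
\begin{proof}
For a series $h$, let $\av h$ be the sum of its terms of the form $\mathrm{const}\cdot\zeta^P$. Thus $\av{m_Qm_{Q'}^*}$ equals $\zeta_Q$ if $Q=Q'$ and is zero otherwise, while $\av{m_Qm_{Q'}}=\av{m^*_Qm^*_{Q'}}=0$. Put $R_0=R\circ\hat\sigma$ and $R_2=R\circ\hat\tau_2$.

\emph{Type I.} Let $\pd_a=\sum a_i(\xi_i\pd_{\xi_i}-\eta_i\pd_{\eta_i})$. We have
$$
R_0=\sum r_Qe^{2Q\cdot\theta}m_Q,\qquad R_2=\sum r_Qe^{-Q\cdot\theta}m_Q^*.
$$
Write $\Phi=T_h$ and $\Phi^{-1}=T_{h'}$. Both $h=\kappa aR+O(\kappa^2)$ and $h'=-\kappa aR+O(\kappa^2)$ are series in the $X_i$ without constant term. From $T_gT_h=T_{h+g\circ T_h}$ and $\iota T_h=T_{-h\circ\iota}\iota$, we get $\sigma^\kappa=T_H$, where
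$$
H=H'+h\circ T_{H'},\qquad H'=2\theta-h'\circ\hat\tau_2.
$$
So $H=2\theta+\kappa H_1+\kappa^2H_2+O(\kappa^3)$, with $H_1=a(R_0+R_2)$ and
$$
\av{H_2}=a\av{R_2\,\pd_aR_0}=a\sum r_Q^2(Q\cdot a)e^{Q\cdot\theta}\zeta_Q.
$$
The equation $T_HT_v=T_v\sigma_F$ reads
$$v+H\circ T_v=\om+F+v\circ\sigma_F.$$
By non-resonance it can be solved degree by degree with $\av v=0$, and then $v=O(K+1)$. Taking averages gives $\om+F=\av{H\circ T_v}$. Since $\av{H_1}=0$, we have $F=F^0+O(\kappa^2)$. Also $v=\kappa ag+O(\kappa^2)$, where $g\circ\hat\sigma-g=R_0+R_2$. That is,
$$
g=\sum r_Q\Bigl(\frac{e^{2Q\cdot\theta}m_Q}{e^{2Q\cdot\theta}-1}+\frac{e^{-Q\cdot\theta}m_Q^*}{e^{-2Q\cdot\theta}-1}\Bigr).
$$
The coefficient of $\kappa^2$ in $F$ is therefore
$$
\av{H_2}+\av{g\,\pd_aH_1}=a\sum r_Q^2(Q\cdot a)e^{Q\cdot\theta}\bigl(1-\coth(Q\cdot\theta)\bigr)\zeta_Q.
$$
Since $e^x(1-\coth x)=-1/\sinh x$, this is \eqref{var2}.

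\emph{Type II.} We work modulo $J^2$, where $J=(\xi_j,\eta_j)$. Then $\sigma^\kappa$ acts as $\hat\sigma$ on the variables indexed by $N$. It acts on $(\xi_j,\eta_j)$ by the matrix
$$
\cL A=\begin{pmatrix}e^{2\theta_j}-\kappa^2R_0R_2&\kappa e^{-2\theta_j}R_0\\ -\kappa R_2&e^{-2\theta_j}\end{pmatrix},
$$
whose entries depend only on the former variables.

The normalization in (a) is also uniquely solvable modulo $J^2$. By non-resonance, it has a solution that fixes the variables indexed by $N$ and acts on $(\xi_j,\eta_j)$ by a matrix $\cL P$ depending on them. So, on $\zeta_j=0$, we have $F_i=F_i^0$ for $i\in N$, and
$$\cL A\cL P=(\cL P\circ\hat\sigma)\operatorname{diag}(e^{\om_j+F_j},e^{-\om_j-F_j}).$$
Put $g=\cL P_{21}/\cL P_{11}$. The first column of this identity gives
\begin{gather*}
\cL A_{21}+\cL A_{22}g=(g\circ\hat\sigma)(\cL A_{11}+\cL A_{12}g),\\
\om_j+F_j=\av{\log(\cL A_{11}+\cL A_{12}g)},
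\end{gather*}
because $\log\cL P_{11}\circ\hat\sigma-\log\cL P_{11}$ has average zero. Hence $g=\kappa g_1+O(\kappa^2)$, where $e^{2\theta_j}g_1\circ\hat\sigma-e^{-2\theta_j}g_1=-R_2$.

Since $q_j=-2$, we now have
$$R_0=\sum r_Qe^{2Q\cdot\theta+4\theta_j}m_Q,\qquad R_2=\sum r_Qe^{-Q\cdot\theta-2\theta_j}m_Q^*.$$
Thus $g_1=\sum r_Qm_Q^*/(2\sinh(Q\cdot\theta))$. There is no term linear in $\kappa$ in $F_j$, and the coefficient of $\kappa^2$ is
$$
\av{R_0(e^{-4\theta_j}g_1-e^{-2\theta_j}R_2)}=\sum r_Q^2\zeta_Q\Bigl(\frac{e^{2Q\cdot\theta}}{2\sinh(Q\cdot\theta)}-e^{Q\cdot\theta}\Bigr).
$$
The expression in parentheses equals $1/(2\sinh(Q\cdot\theta))$.
\end{proof}

\subsection{The poles}
For $Q\in\cL S$ write $Q\cdot\om=2\pi in_Q+\e_Q$, with $n_Q\in\zz$ and $|\e_Q|=d(Q)$. By \eqref{S}, the functions $|Q|^{-1}(\e_Q+Q\cdot F^0\circ c^0)$ converge uniformly near $0$ to $\hat Q\cdot F^0\circ c^0$. The limit vanishes at $0$, but not identically. By Hurwitz's theorem, for large $Q\in\cL S$ there are points $t_Q\to0$ with
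\begin{equation}\label{tQ}
\sinh\bigl(Q\cdot\theta(c^0(t_Q))\bigr)=0.
\end{equation}
We have $t_Q\neq0$ by non-resonance. If $\hat Q\cdot F^*\circ c^*$ has order one, then moreover
\begin{equation}\label{tQ1}
|t_Q|\leq Cd(Q)/|Q|.
\end{equation}
Call $s\geq0$ \emph{admissible} if $|Q|^s|t_Q|^{1-\varepsilon}\to0$ along $\cL S$ for some $\varepsilon\in(0,1)$. The value $s=0$ is always admissible.

\begin{prop}\label{family}
Let $\tau_1=\Phi\hat\tau_1\Phi^{-1}$ and $\sigma=\tau_1\rho\tau_1\rho$. If $s$ is admissible, the set of parameters $(\kappa,u)$ for which $\gamma[\sigma]$ is $s$-Gevrey is meagre.
\end{prop}
\begin{proof}
A coefficient of degree $d$ of $\Phi$ is a polynomial of degree at most $d-1$ in $(\kappa,u)$. By subsection~\ref{weights} and Lemma~\ref{gamma} (ii), $\gamma_n$ is a polynomial of degree at most $Cn$ in $(\kappa,u,\ov\kappa,\ov u)$.

Suppose that the set in question is not meagre. Then one of the closed sets $\{|\gamma_n|\leq L^nn^{sn}\text{ for all }n\}$, $L=1,2,\dots$, contains a cube. By Bernstein's inequality, all coefficients of the polynomial $\gamma_n$ are bounded by $C^nn^{sn}$.

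Now regard $\ov\kappa$ as an independent variable and set it equal to $0$. This replaces $\rho\tau_1\rho=(\rho\Phi\rho)\hat\tau_2(\rho\Phi\rho)^{-1}$ by $\hat\tau_2$, and hence $\sigma$ by $\sigma^\kappa$. Let $F=F^0+\kappa^2F^{(2)}+O(\kappa^3)$ be given by Lemma~\ref{second}. In Case A the curve $c_F$ lies in $\zeta_j=0$, so only the restriction of $F$ to this hyperplane matters.

Since $\det G_{F^0}'\circ c^0\not\equiv0$, we have $c_F=c^0+\kappa^2c^{(2)}+O(\kappa^3)$. The coefficient of $\kappa^2$ in $\gamma[\sigma^\kappa]$ is
$$F^{(2)}\circ c^0+((F^0)'\circ c^0)\,c^{(2)}.$$
It is a multiple of $\mathbf e$, because $\ell\circ\gamma$ is prescribed by $y$. The covector $\nu$ annihilates the second term. So the coefficient equals $(\nu\cdot F^{(2)}\circ c^0)\,\mathbf e$.

The monomials $r_Q^2$ are distinct. Consequently the coefficient of $\kappa^2r_Q^2$ in $\gamma[\sigma^\kappa]$ is $f_Q\mathbf e$, where
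$$
f_Q=\frac{Y_Q}{D_Q},\qquad Y_Q=(\nu\cdot v_Q)\,\zeta_Q\circ c^0,\qquad D_Q=\sinh(Q\cdot\theta\circ c^0).
$$
We conclude that the coefficient of $t^n$ in $f_Q$ is at most $C^nn^{sn}$, with $C$ \emph{independent of $Q$}.

By \eqref{nonzero} and the choice of $a$, there are $r_0\in(0,1)$ and $C_1$ with the following property. For large $Q\in\cL S$, the functions $Y_Q$ and $D_Q$ are holomorphic on $|t|\leq r_0$, and there
$$
|t|^{C_1|Q|}\leq|Y_Q(t)|\leq C^{|Q|},\qquad |D_Q(t)|\leq C^{|Q|}.
$$
Fix $\e\in(0,r_0)$ so small that $|f_Q^{[n]}|\leq1$ on $|t|\leq r_n:=\e n^{-s}$, for all $n$ and all large $Q\in\cL S$. On this disc the function $f_Q^{[n]}D_Q-Y_Q$ is bounded by $C^{|Q|}$. It vanishes to order greater than $n$ at $0$.

Take $n=L|Q|$, where $L$ is a fixed integer with $\varepsilon L\geq C_1$. By admissibility, $|t_Q|<r_n$ for large $Q$. The Schwarz lemma and \eqref{tQ} give
$$
|t_Q|^{C_1|Q|}\leq|Y_Q(t_Q)|\leq C^{|Q|}(|t_Q|/r_n)^{L|Q|}.
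$$
Taking $|Q|$th roots, we obtain
$$|t_Q|^{C_1}\leq C'\bigl(|Q|^s|t_Q|^{1-\varepsilon}\bigr)^L|t_Q|^{\varepsilon L},$$
with $C'$ independent of $Q$. This is impossible for large $Q$.
\end{proof}

Put $\Theta=\Psi^{[K]}$, which commutes with $\rho$. If $B'=B+O(K+1)$ and $\sigma'$ is the reversible map of $M_{B'}$, define $\gamma(B')=\gamma[\Theta^{-1}\sigma'\Theta]$.

\begin{cor}\label{alg}
There is an algebraic $\tilde B=B+O(K+1)$ such that $\gamma(\tilde B)$ is not $s$-Gevrey for any admissible $s$. In particular, no frequency map of $M_{\tilde B}$ is $s$-Gevrey for such $s$.
\end{cor}
\begin{proof}
Every admissible $s$ is at most some admissible rational number. Choose $(\kappa,u)$ outside the meagre sets of Proposition~\ref{family} for all admissible rational $s$. Apply Lemma~\ref{real} to the algebraic involution $\Theta\Phi\hat\tau_1\Phi^{-1}\Theta^{-1}$, and use Lemma~\ref{gamma} (i) and (iii).
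\end{proof}

\section{Typical divergence of all normal forms}\label{sectyp}

We first spread the divergence from one example to typical submanifolds with the same $K$-jet. We then let the jet vary.

\begin{prop}\label{fibre}
Keep the data of sections~\ref{seccurve} and \ref{secalg}, and let $s$ be admissible. For every convergent $B^0=B+O(K+1)$, the set of $b\in\cL X_{K,r}$ such that $\gamma(B^0+b)$ is $s$-Gevrey is meagre and has measure zero.
\end{prop}
\begin{proof}
The coefficient $\gamma_n(b)$ is a polynomial of weight at most $Cn$ in the $b_\alpha$ and $\ov b_\alpha$. The set in question is the union of the closed sets
$$Z_L=\{b\colon|\gamma_n(b)|\leq L^nn^{sn}\text{ for all }n\},\qquad L=1,2,\dots.$$

We claim that no $Z_L$ contains a box $\{b\colon|b_\alpha-b^0_\alpha|\leq\e^{|\alpha|}\text{ for all }\alpha\}$. Suppose otherwise. With $\tilde B$ as in Corollary~\ref{alg}, put
$$
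b_\alpha(\kappa)=b_\alpha^0+\kappa^{|\alpha|}(\tilde B-B^0-b^0)_\alpha,\qquad\kappa\in\rr.
$$
For small $\kappa$, the series $b(\kappa)$ is in the box. The polynomial $\gamma_n(b(\kappa))$ has degree at most $Cn$ in $\kappa$. Bernstein's inequality then bounds its value at $\kappa=1$ by $C^nn^{sn}$. This contradicts Corollary~\ref{alg}. In particular each $Z_L$ has empty interior, which proves meagreness.

For the measure, we use the inequality of Brudnyi and Ganzburg~\cite{BG73}. It says that if $P$ is a real polynomial of degree at most $d$, $V\subset\rr^m$ is a convex body, and $E\subset V$ has positive measure, then
$$\sup_V|P|\leq(4m|V|/|E|)^d\sup_E|P|.$$
Apply it to the sublevel sets of $|P|^2$ and integrate. For any non-zero complex polynomial $P$ of degree at most $d$, we find that the mean of $\log(\sup_V|P|/|P|)$ over $V$ is at most $d(1+\log4m)$.

Let $P$ be a non-zero component of $\gamma_n$. Let $b^*$ maximize $|P|$ on the support of the measure. Group the variables into the blocks $2^i\leq|\alpha|<2^{i+1}$, $i\geq1$. The $i$th block has dimension at most $C^i$, and $P$ has degree at most $Cn2^{-i}$ in it. Replace the blocks of $b^*$ by random ones, one at a time. The preceding estimate shows that the mean of the non-negative function $\log(|P(b^*)|/|P(b)|)$ is at most
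$$Cn\sum_i i\,2^{-i}\leq C'n.$$
If $Z_L$ had measure $\lambda>0$, it would therefore contain a point $b$ with $|P(b^*)|\leq e^{C'n/\lambda}|P(b)|$. Then the whole support of the measure, which contains a box, would lie in some $Z_{L'}$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii) and Theorem~\ref{gevrey} (ii)]
\emph{Choice of $\cL S$.} For Theorem~\ref{main} (ii) we take $s=0$. A line through the origin of $\rr^2$ has infinitely many lattice points within a bounded distance. So there are infinitely many $Q=q_1e_1+q_2e_2$ on which $\operatorname{Re}(Q\cdot\om)$, and hence $d(Q)$, is bounded.
\begin{itemize}
\item If $p\geq3$, we use these $Q$ and Case A with $j=3$.
\item If $p=2$ and $|\mu_h|=1$, we use the multiples of $e_h$ and Case A with $j\neq h$.
\item If $p=2$ and there is no hyperbolic component, then $\det\mathbf A=0$ by hypothesis. We use the $Q=q_1e_1+q_2e_2$ above and Case B.
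\end{itemize}
A subsequence satisfies \eqref{S}.

For Theorem~\ref{gevrey} (ii) we may assume that $\beta>0$. Take a sequence in $\cL Q$ that realizes the upper limit defining $\beta$. We have $d(-Q)=d(Q)$ and $d(2Q)\leq2d(Q)$. So we may replace $Q$ by $\pm Q$ or $\pm2Q$ and pass to a subsequence, in order to obtain \eqref{S} and Case A.

In this situation the hypothesis on the minors makes the frequency maps of every $M_{B+b}$ regular. It also shows that the linear form $\hat Q\cdot\mathbf A\zeta$ is non-zero on $\zeta_j=0$. We can thus choose the line $c^*$ so that $\hat Q\cdot F^*\circ c^*$ has order one. By \eqref{tQ1}, every $s<\beta$ is then admissible, and it suffices to treat each rational $s<\beta$.

\emph{Algebraic examples.} By Lemma~\ref{regular}, there is $b\in\cL X_{k,r}$ such that $M_{B+b}$ has regular frequency maps. Apply Corollary~\ref{alg} to $B+b$, with $K\geq k$.

\emph{Typical perturbations.} Let $Z$ be the set of $b\in\cL X_{k,r}$ for which $M_{B+b}$ has an $s$-Gevrey frequency map. It is the projection of the Borel set
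$$\{(b,\var)\in\cL X_{k,r}\times\cL G\colon F[\sigma]\circ\var\text{ is $s$-Gevrey}\},$$
where $\cL G$ is a Polish space under convergence of coefficients. Hence $Z$ is measurable and has the Baire property; see \cite{Ke95}.

For $K>k$, the space $\cL X_{k,r}$ is the product of a finite-dimensional space of polynomials with $\cL X_{K,r}$. Call $\{b'\in\cL X_{K,r}\colon b^{[K]}+b'\in Z\}$ the \emph{$K$-fibre of $Z$ through $b$}. Suppose that $M_{B+b}$ has regular frequency maps. By Proposition~\ref{fibre} and Lemma~\ref{gamma} (iii), this fibre is meagre and null for all large $K$. By Lemma~\ref{regular}, this conclusion holds for all $b$ outside a meagre null set.

If $Z$ had positive measure, Fubini's theorem would show that, for almost every $b\in Z$, all fibres through $b$ have positive measure. If $Z$ were not meagre, it would be comeagre in a non-empty open set. The Kuratowski-Ulam theorem \cite{Ke95} would then show that, for a comeagre set of $b$ in this open set, no fibre through $b$ is meagre. Both alternatives are contradictory, and the theorems are proved.
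\end{proof}

\end{document}
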